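# The Nambu–Jona-Lasinio Soliton with Constrained Baryon Number: A Sharp Criterion for Collapse

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine when fixing the regularized baryon number keeps the energy of the Nambu–Jona-Lasinio soliton from collapsing to zero. For a general class of spectral regulators, this happens if and only if the energy of a single quark level is bounded below by a positive multiple of its baryon number. The proper-time scheme with one common cutoff, in which stabilization had been reported, just fails this test. Its constrained energy has infimum zero, even among hedgehogs, and the constraint creates no energy barrier. Any lower cutoff for the baryon number gives a positive minimal energy. Near the threshold we determine this energy up to an exponentially small error. It vanishes as the square root of the cutoff mismatch.

## *Introduction*

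The Nambu–Jona-Lasinio (NJL) model [1] has self-consistent solitons when the meson fields are kept on the chiral circle [2]. Off the circle the soliton collapses: the field forms a narrow peak, the valence level dives, and the energy tends to zero [3,4]. Known remedies change the model by a quartic meson term [5], the $\omega$ meson [6] or a non-local interaction [7].

Schlienz, Weigel, Reinhardt and Alkofer [8] proposed a remedy within the model. They regularized the baryon number in the same way as the energy, observed that it is lost in the collapse, and constrained it to one. For a constituent mass of 400 MeV they found numerical solutions near 1.3 GeV and concluded that the collapse is prevented. The constraint has since been quoted as a stabilization mechanism [6,9,10]. To our knowledge it has been neither proved nor refuted. Ref. [8] also asked how the outcome depends on the regulator.

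In this letter we settle the question of collapse to zero energy for all constituent masses and a general class of regulators, with or without the hedgehog ansatz. The main observation is that a very small hedgehog can add one quark level at any prescribed energy, at negligible mesonic cost. A deep level carries little regularized baryon number, but in the proper-time scheme it carries even less energy. Many such levels therefore meet the constraint almost for free. We also prove the converse: if single levels cannot do this, no field configuration can.

Several tools are borrowed. The lower bound refines the convexity proof of Klein's trace inequality [11]. The small hedgehog is built from the Loss–Yau spinor [12] by the conformal method of [13]. Its zero mode corresponds to the level crossing found by Krusch for a Skyrmion on $S^3$ [14]. Shrinking fields of small mesonic energy appear in [3,4], and tuning a scaled potential near a zero-energy state is familiar from point interactions [15].

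## *The model*

We use a periodic box of side $L\ge 1/M$, where $M$ is the constituent mass. The field $\mathcal M=S+i\boldsymbol\tau\cdot\mathbf P$ is continuous, and $\Phi^2=S^2+\mathbf P^2$. In the chiral representation the Dirac Hamiltonian is

$$h=\boldsymbol\alpha\cdot\mathbf p+\hat{\mathcal M}=\begin{pmatrix}\boldsymbol\sigma\cdot\mathbf p&\mathcal M^\dagger\\ \mathcal M&-\boldsymbol\sigma\cdot\mathbf p\end{pmatrix},\qquad \hat{\mathcal M}=\beta(S+i\gamma_5\boldsymbol\tau\cdot\mathbf P). \tag{1}$$

The vacuum $\mathcal M=M$ has Hamiltonian $h_0$, with plane-wave eigenstates $e_k$ and energies $y_k$. We write $v=\mathcal M-M$ and $\|v\|^2=\int[(S-M)^2+\mathbf P^2]$. A hedgehog equals $\Phi(r)\exp(i\boldsymbol\tau\cdot\hat{\mathbf r}\,\Theta(r))$ in a ball and $M$ outside. No winding number is prescribed, since $\Phi$ may vanish.

The levels $\dots\le\epsilon_0\le\epsilon_1\le\dots$ of $h$ are numbered by continuation from the vacuum, where $\epsilon_0=-M$ and $\epsilon_1=M$. This is unambiguous because the space of fields is convex, and

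$$|\epsilon_j[\mathcal M]-\epsilon_j[\mathcal M']|\le\sup|\mathcal M-\mathcal M'|. \tag{2}$$

In the state of integer baryon number $A$, the levels $j\le A$ are filled.

A regulator is a pair of non-increasing $C^2$ functions $\chi,\chi_B$ on $[0,\infty)$ with $\chi(0)=\chi_B(0)=1$. We assume that they and their first two derivatives are bounded in modulus by $K(M+x)^{-5}$. A level at $x$ contributes

$$f(x)=\frac{N_c}{2}\int_{|x|}^\infty\chi,\qquad b(x)=-\tfrac12\,\mathrm{sign}(x)\,\chi_B(|x|)$$

to the energy and baryon number of the sea. Including the valence terms, a filled level contributes

$$F(x)=f(x)+N_c\max(x,0),\qquad n(x)=b(x)+\theta(x),\qquad n(0)=\tfrac12 .$$

Both functions are continuous and non-decreasing, and both vanish at $-\infty$. The energy and the regularized baryon number are

$$E_A=\sum_{j\le A}F(\epsilon_j)+\sum_{j>A}F(-\epsilon_j)-\sum_kf(y_k)+E^m,\qquad B_A=\sum_{j\le A}n(\epsilon_j)-\sum_{j>A}n(-\epsilon_j), \tag{3}$$

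with $E^m=\frac1{2g}\int[\Phi^2-M^2-2m(S-M)]$. For $A=1$ and $\chi=\chi_B=\mathrm{erfc}(x/\Lambda)$ these are the functionals of [8].

The gap equation in the box reads

$$\frac1{2g}\Big(1-\frac mM\Big)=\frac1{L^3}\sum_kc(y_k),\qquad c(y)=\frac{N_c\,\chi(|y|)}{4|y|}.$$

It gives

$$E^m=\frac1{L^3}\sum_kc(y_k)\int(\Phi^2-M^2)+\kappa\|v\|^2,\qquad \kappa=\frac{m}{2gM}=\frac{m_\pi^2f_\pi^2}{2M^2}. \tag{4}$$

We keep $M$ and $\kappa>0$ fixed. Conjugation by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ turns $h[\mathcal M]$ into $-h[\mathcal M^\dagger]$. Hence

$$\epsilon_j[\mathcal M^\dagger]=-\epsilon_{1-j}[\mathcal M],\qquad E_A[\mathcal M^\dagger]=E_{-A}[\mathcal M],\qquad B_A[\mathcal M^\dagger]=-B_{-A}[\mathcal M]. \tag{5}$$

We compare two quantities:

$$\mathcal E=\inf\{E_1[\mathcal M]:B_1[\mathcal M]=1\},\qquad \mu_*=\inf_{n(x)>0}\frac{F(x)}{n(x)}.$$

The infimum $\mathcal E$ may be taken over all fields or over smooth hedgehogs. Everything below holds for both choices.

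## *Analytical Results*

**Theorem 1.** *There is $\mu_0>0$, depending only on $M,N_c,\kappa,K$, such that for every field, every $A$ and every $L\ge1/M$,*

$$E_A\ge\min(\mu_*,\mu_0)\,|B_A|+\tfrac12\kappa\|v\|^2. \tag{6}$$

*Conversely, for every $x<M$ and every positive integer $N$ with $Nn(x)>1$,*

$$\mathcal E\le NF(x). \tag{7}$$

*Consequently $\mathcal E>0$ if and only if $\mu_*>0$. If $\mu_*=0$, the infimum $\mathcal E=0$ is not attained.*

**Theorem 2.** *Let $\chi=\mathrm{erfc}(x/\Lambda)$, $\chi_B=\mathrm{erfc}(x/\Lambda_B)$ and $\delta=\Lambda^2/\Lambda_B^2-1$. Then $\mathcal E=0$ for $\delta\le0$, which includes the model of [8], and $\mathcal E>0$ for $\delta>0$. For all sufficiently small $\delta>0$, independently of $L$,*

$$\mu_*\le\mathcal E\le\mu_*\big(1+e^{-1/(3\delta)}\big),\qquad \mu_*=N_c\Lambda\sqrt{e\delta/2}\,\big(1+o(1)\big)\quad(\delta\to0). \tag{8}$$

**Theorem 3.** *In the setting of Theorem 2, let $\delta\le0$. Let $\mathcal M_s$, $0\le s\le1$, be a path of fields, continuous in the supremum norm, and let $\eta>0$. There is a continuous path $\mathcal M'_s$ with $\mathcal M'_0=\mathcal M_0$ such that, for all $s$,*

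$$\|\mathcal M_s'-\mathcal M_s\|<\eta,\qquad |E_1[\mathcal M_s']-E_1[\mathcal M_s]|<\eta,\qquad |B_1[\mathcal M_s']-B_1[\mathcal M_0]|<\eta .$$

*At the endpoint $B_1[\mathcal M'_1]=B_1[\mathcal M_0]$ exactly. If the $\mathcal M_s$ are hedgehogs, so are the $\mathcal M'_s$.*

We first prove (6), then construct the point-like levels, and finally deduce the remaining statements.

### The lower bound

Let $u_j$ be the eigenstates of $h$ and put $Q_{jk}=|\langle u_j,e_k\rangle|^2$. Every row and every column of $Q$ sums to one. Let $\bar s$ be the spatial mean of $S-M$.

We have $\{h_0,\beta\}=2M$ and $\{h_0,\beta\gamma_5\boldsymbol\tau\}=0$. Also, $(h-h_0)^2=|v|^2$ is a scalar function. Therefore

$$\sum_jQ_{jk}(\epsilon_j-y_k)=\frac{M\bar s}{y_k},\qquad \sum_jQ_{jk}(\epsilon_j-y_k)^2=\frac{\|v\|^2}{L^3}. \tag{9}$$

It follows that $\sum_jQ_{jk}(\epsilon_j^2-y_k^2)=L^{-3}\int(\Phi^2-M^2)$.

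As a function of $x^2$, $f$ has the non-decreasing derivative $-c$, so it is convex. Thus

$$D(x,y)=f(x)-f(y)+c(y)(x^2-y^2)\ge0 .$$

By (4) and (9),

$$\sum_jf(\epsilon_j)-\sum_kf(y_k)+E^m=\sum_{j,k}Q_{jk}D(\epsilon_j,y_k)+\kappa\|v\|^2. \tag{10}$$

These sums, and those below, converge absolutely by (2), (9) and the decay of the regulator. Equation (10) gives $E_A\ge\kappa\|v\|^2$, which proves (6) when $\mu_*=0$.

Now let $0<\mu\le\min(\mu_*,N_cM/2)$. Whether filled or empty, a level at $x$ contributes to $E_A-\mu B_A$ at least

$$G(x)=\min\{F(x)-\mu n(x),\ F(-x)+\mu n(-x)\}\ge0 .$$

Explicitly, $G=f-\mu\tilde b$, where $\tilde b=b$ for $x<0$ and $\tilde b=b+\max(1-N_cx/\mu,0)$ for $x>0$, extended continuously to $x=0$. So $|\tilde b|\le1$, and $\tilde b=b$ for $|x|\ge M/2$.

For $|y|\ge M$ define

$$T(x,y)=\tilde b(x)-b(y)-b'(y)(x-y).$$

The vacuum spectrum is symmetric, and both $b(y)$ and $b'(y)/y$ are odd. By (9), $\sum_{j,k} Q_{jk}T(\epsilon_j,y_k)=\sum_j\tilde b(\epsilon_j)$. Hence

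$$E_A-\mu B_A\ge\kappa\|v\|^2-\sum_{j,k}Q_{jk}\,(\mu T-D)(\epsilon_j,y_k). \tag{11}$$

We bound $\mu T-D$ in two ways, with constants depending only on $M,N_c,K$.

First, $T\le C(x-y)^2$. This follows from Taylor's formula when $|x-y|\le M/2$, and from the boundedness of $\tilde b$ and $b'$ otherwise. Since $D\ge0$, we get $\mu T-D\le C\mu(x-y)^2$.

Second, $f'(y)=-2yc(y)$ gives the identity

$$D-\mu T=G(x)-G(y)-G'(y)(x-y)+c(y)(x-y)^2 .$$

Use Taylor's formula when $|x-y|\le M/2$, and $G(x)\ge0$ otherwise. Since $c\ge0$, this yields $\mu T-D\le C(M+|y|)^{-4}(x-y)^2$.

The geometric mean of the two bounds, with weights $1/8$ and $7/8$, is

$$\mu T-D\le C\mu^{1/8}(M+|y|)^{-7/2}(x-y)^2 .$$

The sum $L^{-3}\sum_k(M+|y_k|)^{-7/2}$ is bounded uniformly in $L\ge1/M$. By (9), the double sum in (11) is therefore at most $C'\mu^{1/8}\|v\|^2$. Choose $\mu_0\le N_cM/2$ with $C'\mu_0^{1/8}\le\kappa/2$. This proves (6) with $B_A$ in place of $|B_A|$, and (5) gives the other sign. ∎

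### A hedgehog with one zero mode

On $\mathbb R^3$, in dimensionless coordinates, define

$$\varrho=\frac3{1+r^2},\qquad \mathcal W=-\frac{3(1+i\boldsymbol\tau\cdot\mathbf r)^2}{(1+r^2)^2},\qquad H_\lambda=\boldsymbol\alpha\cdot\mathbf p+\lambda\hat{\mathcal W}.$$

The field $\mathcal W$ has chiral radius $\varrho$ and chiral angle $2\arctan r-\pi$.

Put $X=i\boldsymbol\sigma\cdot\mathbf r$ and $w=(1+r^2)^{-3/2}$. For any constant spinor $\xi$, differentiation gives

$$\boldsymbol\sigma\cdot\mathbf p\;w(1\pm X)\xi=\pm\varrho\,w(1\pm X)\xi. \tag{12}$$

Let $\xi_0$ be the spin–isospin singlet, so that $\boldsymbol\tau\xi_0=-\boldsymbol\sigma\xi_0$. Let $\psi$ be the normalized multiple of $\big(w(1+X)\xi_0,\ w(1-X)\xi_0\big)$. Using $(1+X)(1-X)=1+r^2$, we find

$$H_\lambda\psi=(1-\lambda)\varrho\psi,\qquad \langle\psi,\varrho\psi\rangle=3\,\frac{\int_0^\infty r^2(1+r^2)^{-3}dr}{\int_0^\infty r^2(1+r^2)^{-2}dr}=\frac34. \tag{13}$$

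Let $\dot H^1$ denote the spinors in $L^6$ with gradient in $L^2$.

**Lemma 1.** *The kernel of $H_1$ is spanned by $\psi$. There are $\lambda_1>1$ and $c_0>0$ such that $\|H_\lambda u\|\ge c_0\|\nabla u\|$ whenever $0\le\lambda\le\lambda_1$, $u\in\dot H^1$ and $\langle\varrho\psi,u\rangle=0$.*

*Proof.* With $\Omega=2\varrho/3$, the metric $\Omega^2d\mathbf r^2$ is that of the unit three-sphere, and $\boldsymbol\sigma\cdot\mathbf p\,u=\Omega^2D_{S^3}(\Omega^{-1}u)$ [13]. The eigenvalues of $D_{S^3}$ are $\pm(\frac32+l)$, $l\ge0$, each with multiplicity $(l+1)(l+2)$ [16]. Hence

$$\int\varrho^{-1}|\boldsymbol\sigma\cdot\mathbf p\,u|^2\ge\int\varrho\,|u|^2, \tag{14}$$

with equality only on the span of the spinors in (12). This applies to every $u\in\dot H^1$ for which the left side is finite. The right side is finite by Hardy's inequality, and the point at infinity is removable because no nonzero element of $H^{-1}(S^3)$ is supported at a point.

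A zero mode $u\in\dot H^1$ of $H_\lambda$ satisfies $|\boldsymbol\alpha\cdot\mathbf p\,u|=\lambda\varrho|u|$. By (14) there is none for $0\le\lambda<1$. For $\lambda=1$ equality holds in (14), so

$$u=\big(w(a'+Xa),\ w(d+Xd')\big)$$

with constant spin–isospin tensors $a,a',d,d'$.

Regard these tensors as $2\times2$ matrices, with $\xi_0$ the unit matrix and $\boldsymbol\tau$ acting as right multiplication by $-\boldsymbol\sigma$. The upper component of $H_1u=0$ becomes

$$(a+Xa')(1-X)=(d+Xd')(1+X).$$

Orders zero and two in $\mathbf r$ give $d=a$ and $d'=-a'$. Order one then gives $Xa'=aX$. Thus $\sigma_ia\sigma_i=a'$ for each $i$, which forces $a=a'$ to be a multiple of the unit matrix. So $u$ is a multiple of $\psi$.

If the estimate failed, there would be $\lambda_i\to\lambda\in[0,1]$ and $u_i\perp\varrho\psi$ with $\|\nabla u_i\|=1$ and $H_{\lambda_i}u_i\to0$. Since $\varrho\in L^3$, multiplication by $\hat{\mathcal W}$ is compact from $\dot H^1$ to $L^2$. A subsequence would therefore converge in $\dot H^1$ to a nonzero zero mode orthogonal to $\varrho\psi$. This contradicts what was just shown and (13). ∎

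### Inserting a level

Fix a smooth radial function $0\le\zeta\le1$ that equals one near the origin and is supported in a small ball. For a field $\mathcal M$, a size $R$ and a target energy $\omega\in[\omega_0,\infty]$, set

$$\mathcal M^{R,\omega}=\mathcal M+\frac\lambda R\,\zeta\,\mathcal W(\mathbf r/R),\qquad \lambda=1-Rt,\qquad t=\min\Big\{\frac1R,\ \frac43\big(\omega-\langle\psi,\hat{\mathcal M}(0)\psi\rangle\big)\Big\}. \tag{15}$$

This field depends continuously on $(\mathcal M,\omega)$, and it equals $\mathcal M$ at $\omega=\infty$. It is a hedgehog if $\mathcal M$ is. Moreover $\|\mathcal M^{R,\omega}-\mathcal M\|^2=O(R)$.

**Lemma 2.** *As $R\to0$, the $j$-th level of $\mathcal M^{R,\omega}$ tends to $\tilde\epsilon_j=\mathrm{median}(\epsilon_{j-1},\omega,\epsilon_j)$, and*

$$(E_A,B_A)[\mathcal M^{R,\omega}]\to\begin{cases}\big(E_A+F(-\omega),\ B_A-n(-\omega)\big),&\omega\ge\epsilon_A,\\[2pt] \big(E_{A-1}+F(\omega),\ B_{A-1}+n(\omega)\big),&\omega\le\epsilon_A.\end{cases} \tag{16}$$

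*The quantities on the right refer to $\mathcal M$. The convergence is uniform in $\omega\in[\omega_0,\infty]$ and on sets of fields that are compact in the supremum norm.*

*Proof.* Fix $\mathcal M$ and take $R$ so small that $\lambda\le\lambda_1$. Let $h_R$ be the Hamiltonian of (15), with levels $\epsilon_j^R$. Write $\varphi_R(\mathbf r)=R^{-3/2}\varphi(\mathbf r/R)$, and let $H^R=\boldsymbol\alpha\cdot\mathbf p+\lambda R^{-1}\hat{\mathcal W}(\mathbf r/R)$ on $\mathbb R^3$. By (13), $H^R\psi_R=t(\varrho\psi)_R$. Constants below are independent of $R$ and $\omega$.

*Step 1: a uniform estimate.* For $u\in H^1$ of the box put $[u]=\|h_Ru\|+\|u\|$. Choose a cutoff $0\le\zeta_1\le1$ that equals one near the origin, with $\zeta=1$ on its support. The added field is uniformly bounded away from the origin, so

$$\|H^R\zeta_1u\|+\|(1-\zeta_1)u\|_{H^1}\le C[u].$$

Write $\zeta_1u=a\psi_R+u'$ with $a=\frac43\langle(\varrho\psi)_R,\zeta_1u\rangle$. Then $|a|\le4\|u\|$ and $u'\perp(\varrho\psi)_R$.

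Since $\langle\psi_R,H^R\zeta_1u\rangle=\frac34ta$, we have $|ta|\le C[u]$. It follows that $\|H^Ru'\|\le C[u]$. The estimate of Lemma 1 is scale invariant, so $\|\nabla u'\|\le C[u]$. With $u''=\zeta u'+(1-\zeta_1)u$ we obtain

$$u=a\,\zeta\psi_R+u'',\qquad (1+|t|)|a|+\|u''\|_{H^1}\le C[u]. \tag{17}$$

In the spectral subspace $|h_R|\le Y$, the vectors with $a=0$ have codimension at most one and satisfy $\|u\|_{H^1}\le C(1+Y)\|u\|$. The min–max principle for the Laplacian gives

$$\#\{j:|\epsilon_j^R|\le Y\}\le C(1+Y)^3. \tag{18}$$

*Step 2: approximate eigenstates.* Consider any sequence $R\to0$ along which the target energies converge to some $\omega\in[\omega_0,\infty]$. Define $\tilde h=h\oplus\omega$ on $L^2\oplus\mathbb C$ if $\omega$ is finite, and $\tilde h=h$ otherwise.

For smooth $\varphi$ we have $\|(h_R-h)\varphi\|=O(R^{1/2})$. By density, every eigenstate of $h$ yields approximate eigenstates of $h_R$ with arbitrarily small error.

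If $\omega$ is finite, then $t$ converges. With its limiting value, the spinor $\phi=(\hat{\mathcal M}(0)+t\varrho-\omega)\psi$ is orthogonal to $\psi$, by (13) and (15). By Lemma 1 it lies in the closure of the range of the self-adjoint operator $H_1$. For any $\eta>0$ we can therefore choose a smooth, compactly supported $\varphi$ with $\|H_1\varphi+\phi\|<\eta$.

The state $\Psi_R=\zeta\psi_R+R\varphi_R$ then satisfies

$$(h_R-\omega)\Psi_R=(\phi+H_1\varphi)_R+o(1)\quad\text{in }L^2 .$$

Here we used the continuity of $\mathcal M$ at the origin and the fact that $\psi_R\to0$ in $L^2$ away from the origin. Also $\|\Psi_R\|\to1$, and $\Psi_R$ tends weakly to zero, so it is asymptotically orthogonal to the other approximate eigenstates.

Thus every neighbourhood of an eigenvalue of $\tilde h$ eventually contains at least as many levels of $h_R$ as the multiplicity of that eigenvalue.

*Step 3: there are no other levels.* Take finitely many orthonormal eigenstates of $h_R$ with convergent eigenvalues. By (17) and Rellich's theorem, their components $(u'',a)$ converge in $L^2\oplus\mathbb C$ along a subsequence. The limits are orthonormal, because $\zeta\psi_R$ tends weakly to zero and its norm tends to one. If $\omega=\infty$, then $t\to\infty$ and $a\to0$.

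Let $\epsilon$ be one of the limiting eigenvalues. Pairing the eigenvalue equation with smooth spinors gives $(h-\epsilon)u''=0$. For finite $\omega$, pairing it with $\Psi_R$ gives $|(\omega-\epsilon)a|\le\eta$ for every $\eta>0$. The limits are therefore orthonormal eigenvectors of $\tilde h$.

Together with Step 2, this shows that the spectrum of $h_R$ converges locally to that of $\tilde h$, with multiplicities.

*Step 4: the numbering.* Fix a large integer $J$, and take $\eta>0$ with $4J\eta<\epsilon_{J-1}-\epsilon_{-J}$. The interval $[\omega_0,\infty]$ is compact. So for small $R$ and every $\omega$ there is an integer $k$ such that

$$|\epsilon^R_{j+k}-\tilde\epsilon_j|<\eta\qquad\text{for }|j|\le J .$$

This integer is unique. Two values $k<k'$ would imply

$$\tilde\epsilon_{j+1}<\epsilon^R_{j+1+k}+\eta\le\epsilon^R_{j+k'}+\eta<\tilde\epsilon_j+2\eta\qquad(-J\le j<J),$$

which contradicts the choice of $\eta$ on summation over $j$.

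By (2), $k$ is locally constant in $\omega$. It vanishes at $\omega=\infty$, where $h_R=h$, and so it vanishes for all $\omega$. Thus $\epsilon_j^R\to\tilde\epsilon_j$ uniformly in $\omega$.

Now (18) gives $|\epsilon^R_j|\ge C^{-1}|j|^{1/3}-C$. The terms of the sums in (3) are therefore $O(|j|^{-4/3})$ uniformly. Since $E^m$ is continuous in $L^2$, dominated convergence proves (16).

Finally, the map $\mathcal M\mapsto\mathcal M^{R,\omega}$ is Lipschitz in the supremum norm, with constant at most $5$. By (2), the convergence is uniform on compact sets of fields. ∎

We call (15) insertion *from above*. Conjugating with (5) gives insertion *from below*, with $\omega$ ranging from $-\infty$ to any finite bound. Its limiting levels are $\mathrm{median}(\epsilon_j,\omega,\epsilon_{j+1})$, and

$$(E_A,B_A)\to\big(E_A+F(\omega),\ B_A+n(\omega)\big)\qquad\text{for }\omega\le\epsilon_{A+1}. \tag{19}$$

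This raises the regularized baryon number and leaves the integer one unchanged.

Insertions can be repeated at the same centre with sizes $R_1\gg R_2\gg\dots$. At each stage the fields already constructed form a compact family, so Lemma 2 applies again.

### Completion of the proof of Theorem 1

Let $x<M$ and $Nn(x)>1$. Choose $x_-<x$ with $Nn(x_-)<1$, and let $\omega$ range over $[x_-,x]$.

Start from the vacuum, where $E_0=B_0=0$, and insert one level from above at $\omega$. By the second line of (16), $(E_1,B_1)$ becomes arbitrarily close to $(F(\omega),n(\omega))$, while $\epsilon_2$ stays close to $M$. Then insert $N-1$ levels from below at the same $\omega$. Each time $\epsilon_2$ stays close to $M$, so (19) applies.

For any $\eta>0$ we obtain a continuous family of smooth hedgehogs with

$$|E_1-NF(\omega)|<\eta,\qquad |B_1-Nn(\omega)|<\eta .$$

For small $\eta$, the intermediate value theorem gives a member with $B_1=1$ exactly. Its energy is below $NF(x)+\eta$. This proves (7).

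Taking $N=\lfloor1/n(x)\rfloor+1$ gives

$$\mathcal E\le\big(1+n(x)\big)\frac{F(x)}{n(x)}\qquad(x<M,\ n(x)>0). \tag{20}$$

If $\mu_*=0$, there are points with $F/n\to0$. They are eventually negative, because $F/n\ge F(0)>0$ for $x\ge0$. Hence $\mathcal E=0$ by (20). By (6), only the vacuum field could have $E_1=0$, but it has $E_1=N_cM$. If $\mu_*>0$, then (6) gives $\mathcal E\ge\min(\mu_*,\mu_0)>0$. ∎

### Proof of Theorem 2

Put $x=-\Lambda z$. The large-argument expansion of the error function gives

$$\frac{F(x)}{n(x)}=N_c\Lambda\,\frac{\int_z^\infty\mathrm{erfc}}{\mathrm{erfc}(z\sqrt{1+\delta})}=N_c\Lambda\,\frac{\sqrt{1+\delta}}{2z}\,e^{\delta z^2}\big(1+O(z^{-2})\big), \tag{21}$$

uniformly for $\delta$ near zero.

For $\delta\le0$ the ratio tends to zero as $z\to\infty$, so $\mu_*=0$. For $\delta>0$ it is positive and diverges at both ends of the real axis. It then has a positive minimum, at some $x_*=-\Lambda z_*$. Theorem 1 gives the first two assertions.

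As $\delta\downarrow0$, evaluating (21) at $z^2=1/(2\delta)$ shows that $\mu_*\to0$. Since $\mu_*\ge F(x_*)$, this forces $z_*\to\infty$. In the variable $u=z\sqrt\delta$, (21) is asymptotic to $N_c\Lambda\sqrt\delta\,e^{u^2}/(2u)$. This function has its unique minimum at $u^2=1/2$. We obtain the stated form of $\mu_*$, together with $\delta z_*^2\to1/2$.

The constants $K$ and $\mu_0$ can be chosen uniformly for small $\delta$, so eventually $\mu_*\le\mu_0$. Then (6) gives $\mathcal E\ge\mu_*$. The upper bound in (8) is (20) at $x_*$, where $n(x_*)\le e^{-z_*^2}\le e^{-1/(3\delta)}$. ∎

### Proof of Theorem 3

For $|\tau|\le\eta/2$ put

$$\Delta(s,\tau)=B_1[\mathcal M_0]-B_1[\mathcal M_s]+\tau s .$$

Let $\Delta_\pm\ge0$ be its positive and negative parts. For large $N$ define $x_\pm$ by $Nn(x_\pm)=\Delta_\pm$, with $x_\pm=-\infty$ where $\Delta_\pm=0$. These functions are continuous in $(s,\tau)$, and they tend uniformly to $-\infty$ as $N\to\infty$.

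By (21), the quantity $NF(x_\pm)=\Delta_\pm F(x_\pm)/n(x_\pm)$ tends uniformly to zero. Fix $N$ so that it is below $\eta/4$, and so that $|x_\pm|$ exceeds $\max_s(|\epsilon_1|+|\epsilon_2|)+M$.

Into $\mathcal M_s$ insert $N$ levels from below at $x_+$ and $N$ levels from above at $-x_-$. By (19) and the first line of (16), the baryon number changes by $\Delta$ and the energy by $NF(x_+)+NF(x_-)$, up to errors. Choose the sizes successively so that the total errors, and the $L^2$ norm of the added field, are below $\eta/4$ for all $(s,\tau)$.

Nothing is inserted at $s=0$, and the three inequalities hold for every $\tau$. At $s=1$ the difference $B_1[\mathcal M_1']-B_1[\mathcal M_0]$ has opposite signs at $\tau=\pm\eta/2$. We choose $\tau$ where it vanishes. ∎

### Consequences

A solution of the constrained field equations with a nonzero constraint force is not stationary for the unconstrained energy. The energy therefore decreases along some path leaving it. For $\Lambda_B\ge\Lambda$, Theorem 3 converts this path into one that ends at the same baryon number and lower energy. Along the way, both the rise in energy and the violation of the constraint are arbitrarily small.

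Such a solution is thus not a local minimum in the $L^2$ norm, which is the norm set by the mesonic energy. The argument also covers the finite penalty used in [8], since that is a continuous function of the baryon number.

Very deep levels are not needed to undercut the solutions of [8]. With $N=2$ and $x\downarrow0$, (7) gives

$$\mathcal E\le N_c\Lambda/\sqrt\pi$$

for every $\Lambda_B$. The usual fit at $M=400$ MeV has $\Lambda\approx0.64$ GeV, so this bound is about 1.08 GeV. The best-constrained solution of [8] has 1296 MeV.

For a common regulator $\chi=\chi_B$, the ratio at $x=-z<0$ is

$$\frac Fn=\frac{N_c}{\chi(z)}\int_z^\infty\chi .$$

Only the tail of $\chi$ decides whether its infimum vanishes:

- A Gaussian tail or compact support gives $\mathcal E=0$, even if the low-lying levels are not damped at all.
- An exponential or power-law tail gives $\mathcal E>0$. An example is the Pauli–Villars function $\chi(x)=\sum_{i=0}^3(-1)^i\binom3i\,x/\sqrt{x^2+i\Lambda^2}$, which decreases monotonically and falls as $x^{-6}$.

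Within our class of regulators, this answers the closing question of [8].

## *Conclusions*

Fixing the regularized baryon number prevents collapse to zero energy exactly when $\mu_*>0$. In that case the energy bounds the baryon number of every scalar and pseudoscalar field, uniformly in the volume. The scheme of [8] lies on the boundary, on the unstable side. Its constraint excludes the collapse of a single level, but allows the baryon number to be shared among many point-like levels whose total energy tends to zero. Lowering the baryon-number cutoff by any amount restores a positive minimal energy, given near the threshold by (8).

These results have three limits. First, they are proved in a periodic box with a massive pion, whereas [8] used a spherical cavity. Second, the destabilizing deformations are small in $L^2$ but narrow and tall. We do not exclude that the solutions of [8] are local minima under uniformly small deformations, or in a basis of bounded momentum. A dependence of apparent stability on the basis size was already noticed for the unconstrained problem [4,6]. Third, we have not shown that a positive infimum is attained by a smooth soliton. That question remains open for regulators with $\mu_*>0$.
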